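\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\vac{{\bf 1}}
\def\gr{{\rm gr}\,}
\def\wt{{\rm wt}\,}
\def\ord{{\rm ord}}
\def\Res{{\rm Res}}
\def\Hom{{\rm Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Characterizing nondegenerate vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H.~Li proved that a nonlocal vertex algebra of countable dimension is
nondegenerate, in the sense of Etingof and Kazhdan, if it is irreducible or of
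PBW type. We give a necessary and sufficient condition for the nondegeneracy of
an arbitrary vertex superalgebra over $\C$. There are exactly three
obstructions, which come from the additive group, the multiplicative group and
the simple abelian varieties. In particular, a vertex operator superalgebra is
nondegenerate if and only if $Y(a,x)b\ne Y(b,x)a$ for all linearly independent
homogeneous $a,b$. We also extend both parts of Li's theorem for nonlocal vertex
algebras, with no restriction on the dimension. Finally, we disprove Li's
conjecture that every nondegenerate vertex algebra embeds into a simple one.
\end{abstract}

\section{Introduction}

Nondegeneracy was introduced by Etingof and Kazhdan \cite{EK} as a tool for
constructing quantum vertex operator algebras. It means that the maps
\begin{align*}
Z_n:V^{\otimes n}\otimes\C((x_1))\cdots((x_n))&\longrightarrow
V((x_1))\cdots((x_n)),\\
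u_1\otimes\cdots\otimes u_n\otimes f&\longmapsto
fY(u_1,x_1)\cdots Y(u_n,x_n)\vac
\end{align*}
are injective for all $n\ge1$. Its use is that the quantum Yang-Baxter equation
then comes for free: a nondegenerate weak quantum vertex algebra is a quantum
vertex algebra in a unique way \cite{Li2}.

Several sufficient conditions are known. Irreducible vacuum modules of affine
Lie algebras were treated in \cite{EK}, and irreducible vertex algebras of
countable dimension in \cite{Li1}. The main theorem of Li's paper \cite{Li3}
says that a nonlocal vertex algebra of countable dimension is nondegenerate if
it is irreducible, or if it has a filtration whose associated graded algebra is
a free commutative differential algebra (PBW type). Li also showed by examples
that irreducibility cannot be weakened to simplicity and that countability
cannot simply be dropped. More recently, Dong, Ren and Yang \cite{DRY} and Yang
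\cite{Y} studied a weaker property, the injectivity of
$Y(x):V\otimes V\to V((x))$. They established it for simple vertex
superalgebras of countable dimension and for those with a PBW basis. We know of
no earlier structural characterization of either property.

In this paper we determine exactly when a vertex superalgebra $V$, of any
dimension, is degenerate (Theorem \ref{tmain}). This happens if and only if
there are linearly independent homogeneous $a,b\in V$ and $\lambda\in\C$ with
$$Y(a,x)b-Y(b,x)a=\lambda x\,Y(b,x)b\qquad\mbox{or}\qquad
Y(a,x)b=e^{\lambda x}Y(b,x)a,$$
or else the function field of a simple abelian variety, with an invariant
derivation, is a field of central fractions of $V$ (Definition
\ref{dfractions}). For graded $V$ only the first equation matters, and for
conformal $V$ only its case $\lambda=0$. The same method characterizes the
injectivity of $Y(x)$ (Corollary \ref{cgraded}).

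For nonlocal vertex algebras we strengthen both halves of Li's theorem. If all
homomorphisms from submodules of $V$ to $V$ are scalar, then $V$ is
nondegenerate exactly when it has no zero divisors (Theorem \ref{tschur}). In
the PBW half, the free differential algebra may be replaced by any vertex
superalgebra in which the three obstructions are absent (Theorem
\ref{tfiltered}). We do not claim a complete criterion for arbitrary nonlocal
vertex algebras.

By analogy with fields of fractions, Li conjectured that every nondegenerate
vertex algebra embeds into a simple one \cite[Conjecture 3.30]{Li3}. We show
that this is false, both for commutative vertex algebras and for vertex operator
algebras with two strong generators (Theorem \ref{tcounter}).

Our proof of the criterion adapts the extended centroid and central closure of
prime rings \cite{M,EMO}. We apply them to $V\otimes\C((x))$ and then descend to
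$V$. The algebraic groups enter through the Galois theory of strongly normal
extensions \cite{BB,K}.

Section 2 reduces nondegeneracy to the injectivity of a single map and proves
the first result on nonlocal vertex algebras. Section 3 constructs central
fractions. Section 4 contains the criterion and its consequences, and Section 5
the counterexamples.

\section{Nonlocal vertex algebras without zero divisors}

In this section we fix notation, collect three lemmas, and extend the
irreducible case of Li's theorem. We work over $\C$, all algebras are nonzero,
and results of \cite{Li3} are numbered as in its arXiv version.

A \emph{nonlocal vertex algebra} is a space $V$ with a vector $\vac$ and a
linear map $Y:V\to\Hom(V,V((x)))$, $Y(v,x)=\sum_n v_nx^{-n-1}$, subject to the
following axioms. We have $Y(\vac,x)=1$ and $Y(v,x)\vac\in v+xV[[x]]$, and for
$a,u,v\in V$ there is $l\ge0$ with
\begin{equation}\label{eassoc}
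(y+x)^lY(a,y+x)Y(u,x)v=(y+x)^lY(Y(a,y)u,x)v.
\end{equation}
Write $\partial_x=d/dx$. The operator $\D v=v_{-2}\vac$ satisfies (see
\cite{Li2})
\begin{equation}\label{eD}
[\D,Y(v,x)]=Y(\D v,x)=\partial_xY(v,x),\qquad Y(v,x)\vac=e^{x\D}v.
\end{equation}
We call $V$ \emph{graded} if it is a direct sum of weight spaces indexed by
$\C$, with $\wt\vac=0$ and $\wt(u_nv)=\wt u+\wt v-n-1$.

Vertex superalgebras are nonlocal vertex algebras. For them we freely use
locality, skew symmetry, and the commutator and iterate formulas (see
\cite{LL}). A commutative algebra with a derivation $\partial$ is a vertex
algebra with $Y(a,x)b=(e^{x\partial}a)b$.

From now on $F$ is one of the fields $\C$, $\C(x)$, $\C((x))$. We set
$$B=V\otimes F,\qquad \delta=\D\otimes1-1\otimes\partial_x,$$
and we let $N_F$ be the kernel of
$$\mu_F:V\otimes B\to V((x)),\qquad u\otimes v\otimes f\mapsto f(x)Y(u,x)v.$$
For $w\in B$ we also write $Y(u,x)w$ for $\mu_F(u\otimes w)$. The kernel of an
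operator $\theta$ on a space $M$ is denoted by $M^\theta$. We begin with a
standard fact.

\begin{lem}\label{lconstants}
Let $L$ be a field with a derivation $\theta$. Let $M$ be an $L$-vector space
with an additive operator $\theta$ such that
$\theta(lm)=\theta(l)m+l\theta(m)$. Then $L\otimes_{L^\theta}M^\theta\to M$ is
injective.
\end{lem}

\begin{proof}
Take a shortest $L$-linear relation among $L^\theta$-independent vectors of
$M^\theta$, with one coefficient equal to $1$. Applying $\theta$ gives a shorter
relation, so all coefficients lie in $L^\theta$. This is a contradiction.
\end{proof}

The induction in the next proof follows \cite[Lemma 3.8]{Li3} and
\cite[Proposition 4.2]{DRY}.

\begin{lem}\label{lreduction}
A nonlocal vertex algebra $V$ is nondegenerate if and only if
$N_{\C((x))}=0$. If $V$ is graded and degenerate, then $N_{\C(x)}$ contains a
nonzero sum $\sum_iu_i\otimes v_i\otimes x^{k_i}$ in which $u_i,v_i$ are weight
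vectors and $\wt u_i+\wt v_i-k_i$ is independent of $i$.
\end{lem}

\begin{proof}
By (\ref{eD}), $Y(u,x_1)Y(v,x_2)\vac=e^{x_2\D}Y(u,x_1-x_2)v$. So a nonzero
element $\sum u_i\otimes v_i\otimes f_i(x)$ of $N_{\C((x))}$ gives the nonzero
element $\sum u_i\otimes v_i\otimes f_i(x_1-x_2)$ of $\ker Z_2$.

Conversely, assume $N_{\C((x))}=0$ and that $Z_{n-1}$ is injective, where $Z_0$
is the map $\C\to\C\vac$. Let $\sum u_i\otimes X_i\in\ker Z_n$, with the $u_i$
linearly independent. Let $w_i$ be the image of $X_i$ under
$$v_2\otimes\cdots\otimes v_n\otimes f\mapsto
fY(v_2,x_2)\cdots Y(v_n,x_n)\vac.$$
The coefficient in $w_i$ of any monomial in $x_2,\dots,x_n$ belongs to
$V\otimes\C((x_1))$. Hence $\sum Y(u_i,x_1)w_i=0$ forces $w_i=0$ for all $i$.
The coefficient of each power of $x_1$ in $X_i$ then lies in $\ker Z_{n-1}$, so
$X_i=0$.

In the graded case, the coefficient of $x^j$ in $x^kY(u,x)v$ has weight
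$j+\wt u+\wt v-k$. So the terms of an element of $N_{\C((x))}$ having a given
value of $\wt u+\wt v-k$ form a finite sum which again lies in the kernel.
\end{proof}

\begin{lem}\label{lstable}
Let $\sum_iu_i\otimes w_i\in N_F$ with $u_i\in V$, $w_i\in B$. Let $a\in V$,
$n\in\Z$ and $f\in F$. Then $N_F$ contains
$$\sum a_nu_i\otimes w_i,\qquad \sum u_i\otimes fw_i,\qquad
\sum u_i\otimes\delta w_i.$$
If $V$ is a vertex superalgebra and $a,u_i$ are homogeneous, it also contains
$\sum(-1)^{|a||u_i|}u_i\otimes a_nw_i$.
\end{lem}

\begin{proof}
By (\ref{eassoc}), $(y+x)^l\sum Y(Y(a,y)u_i,x)w_i=0$ for large $l$. We may
cancel $(y+x)^l$ in $V((x))((y))$, which gives the first element. The second is
clear. The third follows from $(\D-\partial_x)Y(u,x)w=Y(u,x)\delta w$. For the
last, locality gives
$(x-y)^l\sum(-1)^{|a||u_i|}Y(u_i,x)Y(a,y)w_i=0$ for large $l$, and we cancel
again.
\end{proof}

We say that $V$ has \emph{no zero divisors} if $Y(u,x)v\ne0$ for all nonzero
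$u,v$. We say that $V$ has the \emph{Schur property} if every module
homomorphism from a submodule of $V$ to $V$ is multiplication by a scalar.

\begin{thm}\label{tschur}
A nonlocal vertex algebra with the Schur property is nondegenerate if and only
if it has no zero divisors.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lreduction}. For the converse, let $F=\C((x))$
and suppose $0\ne\sum_{i=1}^ru_i\otimes w_i\in N_F$ with $r$ minimal. By Lemma
\ref{lstable}, the tuples $(u_i')$ with $\sum u_i'\otimes w_i\in N_F$ form a
submodule of $V^r$. By minimality it projects injectively to the first
coordinate. If $r\ge2$, then $u_1'\mapsto u_2'$ is a homomorphism, so
$u_2\in\C u_1$, contrary to minimality. Thus $r=1$. Write
$w_1=\sum_{j=1}^sv_j\otimes g_j$ with $v_j\ne0$ and the $g_j$ linearly
independent over $\C$. Then
$$I=\Big\{u\in V:\ \sum_jg_j(x)Y(u,x)v_j=0\Big\}$$
is a nonzero submodule.

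For a nonzero submodule $J$ put $J'=\{u\in J:\D u\in J\}$. This is a submodule
by (\ref{eD}). If $J'$ were zero, $u+\D u'\mapsto u'$ would be a well-defined
nonzero homomorphism $J+\D J\to V$ vanishing on $J$. The Schur property excludes
this, so $J'\ne0$. Iterating, we find $u\ne0$ with
$u,\D u,\dots,\D^{s-1}u\in I$.

Thus $\sum_jg_j\,\partial_x^kY(u,x)v_j=0$ for $k<s$. Differentiating and using
induction on $l$, we get $\sum_jg_j^{(l)}\partial_x^kY(u,x)v_j=0$ for $k+l<s$.
Take $k=0$. Since the Wronskian of the $g_j$ is nonzero, $Y(u,x)v_j=0$ for all
$j$. So $V$ has zero divisors.
\end{proof}

\begin{rem}\label{rschur}
An irreducible $V$ has no zero divisors, because for $v\ne0$ the set
$\{u:Y(u,x)v=0\}$ is a submodule not containing $\vac$. In countable dimension
it has the Schur property, by Dixmier's form of Schur's lemma. So Theorem
\ref{tschur} contains \cite[Corollary 3.10]{Li3}.

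For conformal vertex algebras, reducible or not, the Schur property is
necessary for nondegeneracy. Indeed, a homomorphism $\varphi$ commutes with
$\D=L(-1)$, so skew symmetry gives $Y(\varphi b,x)b=Y(b,x)\varphi b$.
Nondegeneracy then forces $\varphi b\in\C b$ for every $b$ in the domain of
$\varphi$.
\end{rem}

\section{Central fractions of prime vertex superalgebras}

Here we show that a nonzero element of $N_F$ produces a differential field of
``fractions'' of $V$. In a vertex superalgebra, \emph{homogeneous} refers to
parity, and submodules are spanned by homogeneous vectors. An \emph{ideal} is a
$\D$-stable submodule; by skew symmetry it is two-sided.

Following \cite{Lin}, we call a vertex superalgebra $W$ \emph{prime} if
$Y(a,y)b\ne0$ for all nonzero homogeneous $a,b$. Any two nonzero ideals of a
prime $W$ have nonzero intersection.

The \emph{center} of $W$ consists of the even vectors $c$ for which $Y(c,y)$
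commutes with all vertex operators. It is a commutative algebra with derivation
$\D$. It acts on $W$ by $cw=c_{-1}w$, and
\begin{equation}\label{ecenter}
\begin{gathered}
Y(v,y)cw=cY(v,y)w,\qquad Y(cv,y)=(e^{y\D}c)Y(v,y),\\
\D(cw)=(\D c)w+c\D w.
\end{gathered}
\end{equation}

\begin{lem}\label{ldet}
Let $W$ be prime and let $k\supset\C$ be a subfield of its center. Let
$g_1,\dots,g_r\in k((y))$ be linearly independent over $k$, and let $b\ne0$ be
homogeneous. If $\sum_jg_j(y)Y(b,y)w_j=0$ with $w_j\in W$, then all $w_j$ are
zero.
\end{lem}

\begin{proof}
We may assume $g_j\in k[[y]]$. By locality, for large $l$ the series
$$P_j=\prod_{i<i'}(y_i-y_{i'})^l\,Y(b,y_1)\cdots Y(b,y_r)w_j$$
lie in $W[[y_1,\dots,y_r]][y_1^{-1},\dots,y_r^{-1}]$. Any factor $Y(b,y_i)$ can
be moved to the right end, at the cost of a sign independent of $j$. Hence
$\sum_jg_j(y_i)P_j=0$ for $i=1,\dots,r$.

The coefficients of $\det(g_j(y_i))$ are the $r\times r$ minors of the
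coefficient matrix of $g_1,\dots,g_r$, so this determinant is nonzero. The space
containing the $P_j$ is torsion-free over $k[[y_1,\dots,y_r]]$, so $P_j=0$.
Cancelling the polynomial factor and using primeness $r$ times gives $w_j=0$.
\end{proof}

For a vertex superalgebra $V$, we regard $B=V\otimes F$ as the tensor product of
$V$ with the vertex algebra $(F,-\partial_x)$. Thus
$$Y_B(v\otimes f,y)=f(x-y)Y(v,y),\qquad f(x-y)=e^{-y\partial_x}f.$$
The translation operator of $B$ is $\delta$, and $F$ is central.

\begin{lem}\label{lBprime}
If $V$ is prime, so is $B$.
\end{lem}

\begin{proof}
It suffices to treat $F=\C((x))$. Suppose $Y_B(b,y)b'=0$ with $b,b'$ nonzero and
homogeneous. After multiplying by powers of $x$, we may write
$b=\sum u_i\otimes f_i$ and $b'=\sum v_j\otimes g_j$, where
$f_i,g_j\in\C[[x]]$, the $g_j$ are linearly independent, and
$u=\sum f_i(0)u_i\ne0$. Then
$$\sum_{i,j}f_i(x-y)g_j(x)Y(u_i,y)v_j=0\quad\mbox{in }V[[x]]((y)).$$
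Setting $x=y$ gives $\sum_jg_j(y)Y(u,y)v_j=0$. By Lemma \ref{ldet}, $b'=0$, a
contradiction.
\end{proof}

Let $W$ be prime. Consider even linear maps $\psi:I\to W$, defined on nonzero
ideals, which commute with $\D$ and with all the operators $w_n$. Identify two
such maps if they agree on a nonzero ideal. The set $\K$ of classes is the
\emph{extended centroid} of $W$. The next construction is modelled on
\cite{M,EMO}.

\begin{prop}\label{pclosure}
The extended centroid $\K$ is a field, and two representatives of an element of
$\K$ agree on their common domain. There is a prime vertex superalgebra
$\widetilde W=\K W$ containing $W$, whose center contains $\K$, such that
$\D\K=0$ and $\psi\cdot a=\psi(a)$ for $a$ in the domain of $\psi$. Every even
derivation of $W$ extends to a derivation of $\widetilde W$ preserving $\K$.
\end{prop}

\begin{proof}
Let $\psi$ be defined on $I$. Skew symmetry gives
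$Y(\psi a,y)w=\psi Y(a,y)w$ for $a\in I$, $w\in W$. In particular
\begin{equation}\label{epsi}
Y(\psi a,y)b=Y(a,y)\psi b\qquad(a,b\in I).
\end{equation}
By primeness, $\psi$ is therefore zero or injective. This proves the assertion
about representatives. Sums and composites are defined on nonzero ideals, and a
nonzero $\psi$ has an inverse on the ideal $\psi(I)$. For $a,b$ in the domains
of both $\varphi$ and $\psi$,
$$\varphi\psi Y(a,y)b=Y(\varphi a,y)\psi b=\psi\varphi Y(a,y)b.$$
So $\varphi\psi-\psi\varphi$ has a nonzero kernel and vanishes. Hence $\K$ is a
field.

Form the vertex superalgebra $\K\otimes W$ by extension of scalars. For
$X=\sum\psi_i\otimes w_i$ and $c$ in the domains of the $\psi_i$, put
$$\rho(X,y)c=\sum Y(w_i,y)\psi_ic.$$
Let $T$ be the set of $X$ for which $\rho(X,y)$ vanishes on some nonzero ideal.
It is a homogeneous $\K$-subspace. It is stable under $\D$ by (\ref{eD}), and
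under the $w_n$ by the iterate formula. So $T$ is an ideal. Primeness gives
$T\cap(1\otimes W)=0$, and (\ref{epsi}) gives
$\psi\otimes a-1\otimes\psi a\in T$. Set $\widetilde W=(\K\otimes W)/T$.

In $\widetilde W$ we have $Y(X,y)c=\rho(X,y)c\in W((y))$ for $c$ in a small
enough nonzero ideal of $W$. Hence every nonzero ideal of $\widetilde W$ meets
$W$ nontrivially. The annihilator $\{X':Y(X,y)X'=0\}$ of a homogeneous vector
$X$ is an ideal, by locality and (\ref{eD}). Suppose $X\ne0$ has a nonzero
annihilator. Then this contains a homogeneous $0\ne c\in W$. By skew symmetry
the annihilator of $c$ is nonzero, so it too meets $W$. This contradicts the
primeness of $W$. Thus $\widetilde W$ is prime.

Finally let $\theta$ be an even derivation of $W$; it commutes with $\D$. For a
nonzero ideal $I$, let $I^2$ be the span of the $a_nb$ with $a,b\in I$. This is
a nonzero ideal, and $\theta I^2\subset I$. If $\psi$ is defined on $I$, then
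$\theta\psi-\psi\theta$ is defined on $I^2$ and commutes with $\D$ and the
$w_n$. This defines a derivation $\theta$ of $\K$, and hence a derivation
$\theta\otimes1+1\otimes\theta$ of $\K\otimes W$. The identity
$$\theta(\rho(X,y)c)=\rho(\theta X,y)c+\rho(X,y)\theta c\qquad(c\in I^2)$$
shows that $T$ is preserved.
\end{proof}

A \emph{differential field} will mean a field containing $\C$, with a
$\C$-linear derivation.

\begin{de}\label{dfractions}
A differential field $(E,\partial)$ is a \emph{field of central fractions} of a
vertex superalgebra $V$ if there is a vertex superalgebra
$\widetilde V\supset V$ with the following properties. The center of
$\widetilde V$ contains $E$ as a subalgebra, with $\D|_E=\partial$. For any
$g_1,\dots,g_s\in E$ there is a nonzero homogeneous $b\in V$ with
$g_1b,\dots,g_sb\in V$.
\end{de}

Differential subfields inherit this property. For a differential field $E$ we
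let $EF\subset E((x))$ be the subfield generated by $E$ and $F$. It is the
fraction field of $E\otimes F$. We let $\partial$ act on $E((x))$
coefficientwise, and put $\tau=e^{x\partial}:E\to E[[x]]$. Comparing
coefficients shows that
\begin{equation}\label{ekernel}
E((x))^{\partial-\partial_x}=\tau E.
\end{equation}

\begin{prop}\label{pfractions}
Let $V$ be a prime vertex superalgebra with $N_F\ne0$. Then $V$ has a field of
central fractions $E$ containing an element $g\notin\C$ with $\tau g\in EF$.
\end{prop}

\begin{proof}
By Lemma \ref{lBprime}, $B$ is prime. Let $\K$ and $\widetilde B$ be as in
Proposition \ref{pclosure} for $W=B$.

\emph{Step 1: $\K\ne\C$.} Choose $0\ne\sum_{i=1}^ru_i\otimes w_i\in N_F$ with
the $u_i$ homogeneous and $r$ minimal. The $u_i$ are linearly independent, and
$r\ge2$ by Lemma \ref{ldet}. Let
$$M=\Big\{(w_i')\in B^r:\ \sum u_i\otimes w_i'\in N_F\Big\}.$$
By minimality, each coordinate projection is injective on $M$. Let $I$ be the
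image of the first projection, and define $\psi:I\to B$ by $w_1'\mapsto w_2'$.
The space $N_F$ is homogeneous. So by Lemma \ref{lstable}, $I$ is a nonzero
ideal, and $\psi$ is an injective map of parity $p=|u_1|+|u_2|$ which commutes
with $\delta$ and satisfies
$$\psi Y_B(b,y)w=(-1)^{p|b|}Y_B(b,y)\psi w\qquad(b\in B,\ w\in I).$$
By skew symmetry, $Y_B(\psi w,y)b=\psi Y_B(w,y)b$.

We exclude odd $\psi$ by a computation from \cite[Section 3]{Y}. Suppose $p$ is
odd and $0\ne w\in I$ is homogeneous. Applying the last two formulas in the two
possible orders gives
$$Y_B(\psi w,y)\psi w=(-1)^{|w|}\psi^2Y_B(w,y)w
=(-1)^{|w|+1}\psi^2Y_B(w,y)w.$$
So $Y_B(\psi w,y)\psi w=0$, contrary to primeness. Hence $\psi\in\K$ and
$|u_1|=|u_2|$. If $\psi$ were a scalar, we would have $w_2\in\C w_1$, and the
relation could be shortened. Thus $\psi\notin\C$.

\emph{Step 2: localization.} The ring $R=\K\otimes F$ maps to the center of
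$\widetilde B$. Let $z=\sum\psi_j\otimes f_j$ with the $f_j$ linearly
independent over $\C$, and suppose $zb=0$ for a homogeneous
$0\ne b\in\widetilde B$. By (\ref{ecenter}),
$$0=Y(zb,y)\vac=\sum_jf_j(x-y)Y(b,y)\psi_j.$$
The series $f_j(x-y)\in F[[y]]$ are linearly independent over $F$, because the
Wronskian of the $f_j$ is nonzero. Lemma \ref{ldet} with $k=F$ gives $z=0$.

So $R$ is a domain acting without torsion on $\widetilde B$. Let $L$ be its
fraction field, with the derivation $\delta$, and put
$\widehat B=L\otimes_R\widetilde B\supset\widetilde B$. By (\ref{ecenter}),
$\widehat B$ is a quotient of the tensor product of the vertex superalgebras
$(L,\delta)$ and $\widetilde B$. Its center contains $L$.

\emph{Step 3: descent.} The derivation $\theta=1\otimes\partial_x$ of $B$
extends to $\widetilde B$ and preserves $R$. It therefore extends to $L$ and
$\widehat B$, and it commutes with $\delta$. Put
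$$\widetilde V=\widehat B^\theta,\qquad E=L^\theta,\qquad \partial=\delta|_E.$$
Then $\widetilde V$ is a vertex superalgebra containing $V$, and $E$ is a
differential field in its center. By Lemma \ref{lconstants}, both maps
\begin{equation}\label{einj}
L\otimes_E\widetilde V\to\widehat B,\qquad
\widetilde V\otimes F\to\widehat B
\end{equation}
are injective. The second identifies $EF$ with a subfield of $L$, on which
$\delta=\partial-\partial_x$.

Expand the equation $\psi w_1=w_2$ in an $E$-basis of $\widetilde V$. This basis
is linearly independent over $L$, and the coordinates of $w_1,w_2\in V\otimes F$
lie in $E\otimes F$. Since $w_1\ne0$, we get $\psi\in EF$. As $\delta\psi=0$,
(\ref{ekernel}) gives $\psi=\tau g$ for some $g\in E$. Since $\psi\notin\C$, we
have $g\notin\C$.

\emph{Step 4: $E$ consists of central fractions.} Given $g_1,\dots,g_s\in E$,
write $g_i=p_i/q$ with $p_i,q\in R$. Choose a homogeneous $0\ne w_0\in B$ in the
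domains of the finitely many elements of $\K$ occurring in $q$ and the $p_i$.
Then $w=qw_0$ is a nonzero homogeneous vector of $B$, and $g_iw=p_iw_0\in B$.
Write $w=\sum b_j\otimes f_j$ with the $f_j$ linearly independent and
$b_1\ne0$. Injectivity of the second map in (\ref{einj}) gives $g_ib_1\in V$ for
all $i$.
\end{proof}

\section{The criterion for nondegeneracy}

We now identify the fields arising in Proposition \ref{pfractions}, and deduce
the main theorem and its consequences. We use the following case of the
structure theorem for strongly normal extensions; see \cite{BB} and
\cite[Chapter VI]{K}.

\begin{thm}[Kolchin, Bia\l ynicki-Birula]\label{tkolchin}
Let $(E,\partial)$ be a differential field, finitely generated as a field over
$\C$, with $E^\partial=\C$. Suppose that the fraction field of $E\otimes E$,
with the derivation $\partial\otimes1+1\otimes\partial$, is generated by
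$E\otimes1$ and its constants. Then $E\cong\C(G)$ for a connected algebraic
group $G$, in such a way that $\partial$ commutes with all right translations.
\end{thm}

Call a differential field \emph{basic} if it is isomorphic to $(\C(G),\xi)$,
where $G$ is $\G_a$, $\G_m$ or a nonzero simple abelian variety, and $\xi$ is an
invariant vector field, possibly zero. The first two cases are $\C(t)$ with
$\partial t=\lambda$ and with $\partial t=\lambda t$. The next proposition is a
form of the known description of isotrivial vector fields without first
integrals (cf.\ \cite{JM}). We derive it in the form we need.

\begin{prop}\label{pfield}
Let $F=\C((x))$. A differential field $E$ contains an element $g\notin\C$ with
$\tau g\in EF$ if and only if it contains a basic differential subfield.
\end{prop}

\begin{proof}
First let $E=\C(G)$ be basic, with multiplication $m:G\times G\to G$ and
identity $e$, and let $g\in E$. The function $m^*g$ lies in the local ring of
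$G\times G$ along $G\times\{e\}$. Hence $Q\cdot m^*g=P$ for some
$P,Q\in E\otimes\mathcal O_{G,e}$ with $Q|_{G\times\{e\}}\ne0$. Apply the ring
homomorphism
$$h\mapsto\sum_{n\ge0}\frac{x^n}{n!}
\big((1\otimes\xi)^nh\big)\big|_{G\times\{e\}}.$$
It sends $m^*g$ to $\tau g$, by invariance of $\xi$. It sends $P,Q$ into
$E\otimes\C[[x]]$, and the image of $Q$ is nonzero. So $\tau g\in EF$.

Conversely, let $g\notin\C$ and $q\,\tau g=p$ with $p,q\in E\otimes F$, $q\ne0$.
Put $E_1=\C(g,\partial g,\partial^2g,\dots)$. The coefficients of $\tau g=p/q$
lie in the field generated by the finitely many elements of $E$ occurring in
$p,q$. Hence $E_1$ is finitely generated. Choose an $E_1$-linear map
$\pi:E\to E_1$ with $\pi(q)\ne0$, where $\pi$ acts coefficientwise. Then
$\pi(q)\tau g=\pi(p)$, so $\tau g\in E_1F$. Since $\tau\partial=\partial_x\tau$,
it follows that $\tau E_1\subset E_1F$.

We may therefore assume that $E\ne\C$ is finitely generated and
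$\tau E\subset EF$. A constant of $E$ outside $\C$ generates a basic subfield,
so we may also assume $E^\partial=\C$.

By (\ref{ekernel}) and Lemma \ref{lconstants}, $E$ and $\tau E$ are linearly
disjoint over $\C$. Their compositum $\Omega\subset EF$, with the derivation
$\partial$, is thus the fraction field of $E\otimes E$ considered in Theorem
\ref{tkolchin}. Let $z\in\Omega$. Write $z\sum e_if_i'=\sum e_if_i$, where the
$e_i\in E$ are linearly independent over $\C$, the $f_i,f_i'$ lie in $F$, and
some $f_i'\ne0$. The elements $e_i,ze_i$ of $\Omega$ are linearly dependent over
$F=E((x))^\partial$. By Lemma \ref{lconstants} they are linearly dependent over
$\Omega^\partial$, say $z\sum e_ic_i'=\sum e_ic_i$. The $e_i$ are independent
over $F$, so $\sum e_ic_i'\ne0$. Hence $\Omega$ is generated by $E$ and
$\Omega^\partial$.

By Theorem \ref{tkolchin}, $E=\C(G)$ and $\partial$ is a right-invariant vector
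field $\xi$. Let $H$ be the Zariski closure of $\exp(\C\xi)$. Rational functions
on $H\backslash G$ are killed by $\xi$, so $H=G$. Thus $G$ is commutative. By
Chevalley's theorem $G$ has a quotient which is $\G_a$, $\G_m$ or a nonzero
simple abelian variety. The field $\xi$ descends to this quotient, whose
function field is the required subfield.
\end{proof}

We can now prove the main result.

\begin{thm}\label{tmain}
For a vertex superalgebra $V$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is degenerate.
\item[(b)] $V$ is not prime, or $V$ has a basic field of central fractions.
\item[(c)] At least one of the following holds.
\begin{enumerate}
\item[(C1)] There are linearly independent homogeneous $a,b\in V$ and
$\lambda\in\C$ with $Y(a,x)b-Y(b,x)a=\lambda x\,Y(b,x)b$.
\item[(C2)] There are linearly independent homogeneous $a,b\in V$ and
$\lambda\in\C$ with $Y(a,x)b=e^{\lambda x}Y(b,x)a$.
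\item[(C3)] For some nonzero simple abelian variety $G$ and invariant vector
field $\xi$, $(\C(G),\xi)$ is a field of central fractions of $V$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lreduction} and Propositions \ref{pfractions} and \ref{pfield} show
that (a) implies (b).

Assume (b). Suppose first that $Y(a,x)b=0$ with $a,b$ nonzero and homogeneous.
Then also $Y(b,x)a=0$. If $a,b$ are independent, (C1) holds with $\lambda=0$.
Otherwise $Y(a,x)a=0$, so $Y(\D a,x)a=0$, and the same conclusion holds unless
$\D a=\lambda a$ for some $\lambda$. In that case $a,\vac$ are independent and
$Y(a,x)\vac=e^{\lambda x}Y(\vac,x)a$, which is (C2).

Suppose next that $\C(t)$ is a basic field of central fractions. Choose a
homogeneous $0\ne b\in V$ with $a=tb\in V$. Then $a,b$ are independent, and
(\ref{ecenter}) gives
\begin{equation}\label{etb}
Y(a,x)b=\tau(t)\,Y(b,x)b,\qquad Y(b,x)a=t\,Y(b,x)b.
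\end{equation}
For $\G_a$ we have $\tau t=t+\lambda x$, which gives (C1). For $\G_m$ we have
$\tau t=e^{\lambda x}t$, which gives (C2). The remaining case is (C3).

Assume (c), and let $F=\C((x))$. Conditions (C1) and (C2) exhibit nonzero
elements of $N_F$. In case (C3), Proposition \ref{pfield} gives
$g\in\C(G)\setminus\C$ and $p,q\in\C(G)\otimes F$ with $q\ne0$ and
$q\,\tau g=p$. Choose $0\ne b\in V$ with $gb\in V$ and $pb,qb\in V\otimes F$.
The element $gb\otimes qb-b\otimes pb$ is nonzero, and $\mu_F$ sends it to
$(q\,\tau g-p)Y(b,x)b=0$. So (a) holds, by Lemma \ref{lreduction}.
\end{proof}

The criterion simplifies when there is a grading. A conformal vertex
superalgebra is understood to be graded by $L(0)$, with $\D=L(-1)$.

\begin{coro}\label{cgraded}
Let $V$ be a vertex superalgebra.
\begin{enumerate}
\item[(i)] The map $Y(x):V\otimes V\to V((x))$ is injective if and only if $V$
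is prime and (C1) has no solution with $\lambda=0$.
\item[(ii)] If $V$ is graded, it is nondegenerate if and only if (C1) has no
solution.
\item[(iii)] If $V$ is conformal, it is nondegenerate if and only if
$Y(a,x)b\ne Y(b,x)a$ for all linearly independent homogeneous $a,b$. This is
also equivalent to the injectivity of $Y(x):V\otimes V\to V((x))$.
\item[(iv)] If $V$ is conformal and has an irreducible submodule of countable
dimension, it is nondegenerate if and only if it is prime.
\end{enumerate}
\end{coro}

\begin{proof}
In each part the stated condition is clearly necessary.

(i) If $V$ is prime and $N_\C\ne0$, Proposition \ref{pfractions} gives a central
fraction $t\notin\C$ with $\tau t\in E$. Then $\partial t=0$, and (\ref{etb})
gives (C1) with $\lambda=0$.

(ii) Let $V$ be graded and degenerate. Since $\D$ raises weights, it has no
nonzero eigenvalue. So if $V$ is not prime, the proof of Theorem \ref{tmain}
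gives (C1) with $\lambda=0$.

If $V$ is prime, apply Lemma \ref{lreduction} and Proposition \ref{pfractions}
with $F=\C(x)$. We obtain $g\in E\setminus\C$ with $\tau g=p/q$, where
$p,q\in E[x]$ are coprime and $q$ is monic, of degree $n$ say. By
(\ref{ekernel}), $q$ divides $(\partial-\partial_x)q$. The latter has smaller
degree, so it vanishes. If $n>0$, the coefficient $t$ of $x^{n-1}$ in $q$
therefore satisfies $\partial t=n$. If $n=0$, then $\partial^kg=0$ for large
$k$, and we let $t$ be the last of $g,\partial g,\dots$ not in $\C$. In both
cases $t\notin\C$ and $\partial t\in\C$, so (\ref{etb}) gives (C1) with
$\lambda=\partial t$.

(iii) By the proof of (ii) it suffices to show $\partial t=0$ in the prime case.
Let $0\ne b\in V$ with $tb\in V$. Since $t$ is central, it commutes with $L(-1)$,
and $L(-1)=\D$ on $V$. So $\D(tb)=t\D b$. By (\ref{ecenter}), $(\partial t)b=0$,
whence $\partial t=0$.

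(iv) Let $V$ be prime and let $U$ be the irreducible submodule. All submodules
are ideals, so every nonzero submodule contains $U$. For a central fraction
$t\ne0$, the submodule $\{b\in V:tb\in V\}$ thus contains $U$. The irreducible
submodule $tU$ must equal $U$. By Dixmier's lemma $t$ acts on $U$ as a scalar,
so $t\in\C$. Now use Theorem \ref{tmain}.
\end{proof}

\begin{coro}\label{cdomain}
An irreducible vertex superalgebra is nondegenerate if and only if its center
contains no basic differential field. A commutative differential domain is
nondegenerate if and only if its fraction field contains no basic differential
field.
\end{coro}

\begin{proof}
An irreducible $V$ is prime. For a central fraction $g$, the nonzero submodule
$\{b\in V:gb\in V\}$ contains $\vac$, so $g$ lies in the center of $V$. Theorem
\ref{tmain} now gives the first assertion.

If a domain $A$ is degenerate, so is its fraction field. That field is
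irreducible, so it contains a basic field. Conversely, every differential
subfield of the fraction field is a field of central fractions of $A$.
\end{proof}

We return to nonlocal vertex algebras. By a \emph{filtration} of $V$ we mean an
exhaustive chain $V_0\subset V_1\subset\cdots$ with $\vac\in V_0$ and
$u_kv\in V_{m+n}$ for $u\in V_m$, $v\in V_n$, $k\in\Z$. Li proved that $V$ is
nondegenerate whenever $\gr V$ is \cite[Proposition 3.14]{Li3}. Together with
Theorems \ref{tschur} and \ref{tmain}, this gives the following.

\begin{thm}\label{tfiltered}
Let $V$ be a nonlocal vertex algebra of any dimension, with a filtration, which
may be trivial. Assume that either
\begin{enumerate}
\item[(i)] $\gr V$ has the Schur property and no zero divisors, or
\item[(ii)] $\gr V$ is a vertex superalgebra satisfying none of (C1), (C2),
(C3).
\end{enumerate}
Then $V$ is nondegenerate. In particular, by \cite{Li2}, if $V$ is a weak
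quantum vertex algebra then it is a quantum vertex algebra in a unique way.
\end{thm}

\begin{rem}
Case (i) contains the irreducible half of Li's theorem, by Remark \ref{rschur}.
Case (ii) contains the PBW half. More generally, it applies when $\gr V$ is a
commutative domain whose fraction field is algebraic over the fraction field
$K_0$ of a free differential algebra. Indeed, an element $g$ of a basic subfield
is differentially algebraic over $\C$. So are its conjugates over $K_0$, and
hence the coefficients of its minimal polynomial. The only such elements of
$K_0$ are scalars, so $g\in\C$. Now apply Corollary \ref{cdomain}.
\end{rem}

\begin{exa}
Let $A=\C[t]$ with $\partial=f(t)\,d/dt$, $f\ne0$. By L\"uroth's theorem,
$\C(t)$ contains no function field of a nonzero abelian variety. So $A$ is
degenerate exactly when $dt/f$ has the form $du$ or $c\,du/u$, with
$u\in\C(t)$ and $c\in\C$. The same alternative appears in Rosenlicht's work
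\cite{R}. For $f=t^3-t^2$ the form has a double pole and a nonzero residue.
Thus $A$ is nondegenerate, although it is reducible and of Krull dimension one.
Its fraction field is nondegenerate too, and is irreducible of uncountable
dimension.

In contrast, $(\C[t^{-1}],d/dt)$ satisfies (C1) with $a=1$, $b=t^{-1}$ and
$\lambda=1$. It is therefore degenerate, which corrects
\cite[Remark 3.12]{Li3}.
\end{exa}

\begin{exa}
Condition (C3) cannot be omitted. Let $V=(\C(G),\xi)$ with $G$ a simple abelian
variety and $\xi\ne0$. A solution of (C1) or (C2) would give a nonconstant
function $t=a/b$ with $\xi t=\lambda$ or $\xi t=\lambda t$. Its polar divisor
would be invariant under the Zariski dense subgroup $\exp(\C\xi)$, which is
impossible.
\end{exa}

\section{Nondegenerate vertex algebras not contained in simple ones}

In this section we find a growth condition satisfied in every simple vertex
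algebra, and construct nondegenerate vertex algebras which violate it.

For vectors $u^1,\dots,u^r$ of a vertex algebra $W$, let $\ord(u^1,\dots,u^r)$
be the least total degree of a monomial occurring in
$Y(u^1,x_1)\cdots Y(u^r,x_r)\vac$. It is $\infty$ if this series vanishes.
Multiplication by a nonzero homogeneous polynomial of degree $d$ is injective on
$W((x_1))\cdots((x_r))$, and so raises the least degree by exactly $d$.
Locality then shows that $\ord$ is well defined and symmetric in its arguments.
Write $\ord_m(b)=\ord(b,\dots,b)$, with $m$ arguments.

\begin{prop}\label{pgrowth}
Suppose that the ideal generated by $b\in W$ is $W$. Then there is a constant
$C$ such that $\ord_m(b)\le Cm^2$ for all $m\ge1$.
\end{prop}

\begin{proof}
By (\ref{eD}) and the iterate formula,
\begin{equation}\label{eord1}
\ord(\D u,\dots)\ge\ord(u,\dots)-1,\qquad
\ord(v_nu,\dots)\ge\ord(v,u,\dots)+n+1.
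\end{equation}
Suppose that $(y-x)^\ell[Y(v,y),Y(u^i,x)]=0$ for $i=1,\dots,r$, and consider
$$\prod_i(y-x_i)^\ell\,Y(v,y)Y(u^1,x_1)\cdots Y(u^r,x_r)\vac.$$
Each monomial has degree at least $\ord(u^1,\dots,u^r)$ in the $x_i$. No
negative powers of $y$ occur, because $Y(v,y)$ can be moved next to $\vac$.
Hence
\begin{equation}\label{eord2}
\ord(v,u^1,\dots,u^r)\ge\ord(u^1,\dots,u^r)-\ell r.
\end{equation}

The ideal generated by $b$ is spanned by the vectors $\D^kv_nb$ (see
\cite[Section 4.5]{LL} and \cite[Section 2]{Lin}). So we can write
$\vac=\sum_sw^s$, a finite sum with $w^s=\D^{k_s}v^s_{n_s}b$. Choose a common
locality bound $\ell$ for $b$ and the $v^s$, and choose $c\ge0$ with
$c\ge k_s-n_s-1$ for all $s$. For any $s_1,\dots,s_m$, (\ref{eord2}) gives
$$\ord(v^{s_1},\dots,v^{s_m},b,\dots,b)\ge\ord_m(b)-2\ell m^2,$$
where $b$ occurs $m$ times. By (\ref{eord1}) and symmetry,
$$\ord(w^{s_1},\dots,w^{s_m})\ge\ord_m(b)-2\ell m^2-cm.$$
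Summing over $s_1,\dots,s_m$ yields
$0=\ord_m(\vac)\ge\ord_m(b)-2\ell m^2-cm$.
\end{proof}

We define our example through its graded dual, in the manner of the functional
models of Feigin and Stoyanovsky \cite{FS}. Let $S=\C[b^{(0)},b^{(1)},\dots]$ be
the free differential algebra on $b=b^{(0)}$, where $b^{(n)}=\D^nb/n!$ has
degree $1$ and weight $n+1$. Let $S_m$ be its component of degree $m$. Define
$$\langle p,\;b^{(n_1)}\cdots b^{(n_m)}\rangle
=\mbox{the coefficient of }z_1^{n_1}\cdots z_m^{n_m}\mbox{ in }p.$$
This identifies the symmetric polynomials $p(z_1,\dots,z_m)$ with the graded
dual of $S_m$. The adjoint of $\D$ is $\sum_i\partial/\partial z_i$.

For $J\subset\{1,\dots,m\}$, let $\mathfrak a_J$ be the ideal generated by the
$z_i-z_j$ with $i,j\in J$. Let $P_m$ be the space of symmetric polynomials $p$
such that
\begin{equation}\label{evanish}
p\in\mathfrak a_J^{\,|J|^3}\qquad\mbox{whenever }|J|\ge2.
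\end{equation}
The space $P_m$ is graded and is stable under simultaneous translation of the
variables. The coefficient of any power of $z_m$ in an element of $P_m$ lies in
$P_{m-1}$. Therefore $I=\bigoplus_mP_m^\perp$ is a differential ideal of $S$. Set
$$A=S/I=\bigoplus_{m\ge0}A_m.$$
This is a graded commutative vertex algebra, and $P_m$ is the graded dual of
$A_m$. Since $P_1=\C[z_1]$, we have $b\ne0$ in $A$. For $m\ge2$, elements of
$P_m$ have no terms of degree less than $m^3$. Hence in $A$
\begin{equation}\label{ecubic}
\ord_m(b)\ge m^3\qquad(m\ge2).
\end{equation}

\begin{prop}\label{pA}
The vertex algebra $A$ is nondegenerate.
\end{prop}

\begin{proof}
Suppose not, and take $\sum u_i\otimes v_i\otimes x^{k_i}$ as in Lemma
\ref{lreduction}. We may assume that each $u_i\otimes v_i$ lies in some
$A_l\otimes A_{M-l}$, with $M$ fixed. The exponent $k_i$ is determined by the
weight of $u_i\otimes v_i$, so $\sum u_i\otimes v_i\ne0$. Write this sum as
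$\sum_lX_l$ with $X_l\in A_l\otimes A_{M-l}$. We lift all vectors to $S$,
preserving degree and weight.

For $h\in P_M$, $u\in S_l$ and $v\in S_{M-l}$ we have
$$\langle h,Y(u,x)v\rangle=
\langle h(z_1+x,\dots,z_l+x,z_{l+1},\dots,z_M),\,u\otimes v\rangle,$$
which is a polynomial in $x$. Let $e_l=(1,\dots,1,0,\dots,0)\in\C^M$, with $l$
entries equal to $1$. Pairing our relation with $h$ and setting $x=1$ gives
\begin{equation}\label{epair}
\sum_l\langle h(z+e_l),X_l\rangle=0\qquad\mbox{for all }h\in P_M.
\end{equation}

Choose $m$, $p\in P_m$ and $q\in P_{M-m}$ with
$\langle p\otimes q,X_m\rangle\ne0$. Let $n$ exceed $M^3$ and the weights of all
the $u_i\otimes v_i$. Put
$$\chi_0=\prod_{i\le m}z_i\prod_{j>m}(1-z_j)\prod_{i\le m<j}(z_i-z_j),\qquad
\chi=1-(1-\chi_0^n)^n,$$
$$h_0=\chi\cdot p(z_1-1,\dots,z_m-1)\,q(z_{m+1},\dots,z_M).$$
The polynomial $h_0$ is symmetric in each of the two blocks of variables. It
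satisfies (\ref{evanish}). Indeed, if $J$ lies in one block, this follows from
the conditions on $p$ or $q$. Otherwise $\chi_0\in\mathfrak a_J$, and $\chi_0^n$
divides $\chi$. So the sum $h$ of the translates of $h_0$ over the cosets in
$\mathfrak S_M/(\mathfrak S_m\times\mathfrak S_{M-m})$ belongs to $P_M$.

Now $\chi-1$ vanishes to order at least $n$ at $e_m$, and $\chi$ vanishes to
order at least $n$ at every other point of $\{0,1\}^M$. Only the trivial coset
takes $e_m$ to one of the points $e_l$. Hence, modulo terms of degree at least
$n$, we have $h(z+e_m)\equiv p\otimes q$ and $h(z+e_l)\equiv0$ for $l\ne m$. The
left side of (\ref{epair}) is then $\langle p\otimes q,X_m\rangle\ne0$, a
contradiction.
\end{proof}

\begin{thm}\label{tcounter}
The nondegenerate commutative vertex algebra $A$ cannot be embedded into any
simple vertex algebra, and in particular not into an irreducible one. Moreover,
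for every $c\in\C$ there is a nondegenerate vertex operator algebra $V$ of
central charge $c$ with the same property. Its weight zero space is $\C\vac$,
and it is strongly generated by its conformal vector and one vector of weight
$1$.
\end{thm}

\begin{proof}
In a simple vertex algebra containing $A$, the vector $b\ne0$ would generate the
whole algebra as an ideal. Then (\ref{ecubic}) would contradict Proposition
\ref{pgrowth}. It remains to construct a suitable $V$ containing $A$.

Let $\mathfrak g$ be the semidirect product of the Virasoro algebra with the
abelian Lie algebra with basis $b(n)$, $n\in\Z$, where
$[L(k),b(n)]=-n\,b(k+n)$. Its vacuum module $U$ of central charge $c$ is a
vertex operator algebra, freely generated by $\omega=L(-2)\vac$ and
$b=b(-1)\vac$. The subalgebra generated by $b$ is $S$.

Let $\mathfrak p\subset\mathfrak g$ be spanned by the central element, all the
$b(n)$, and the $L(k)$ with $k\ge-1$. Then $S$ is a $\mathfrak p$-module, and
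$U$ is induced from it. For $k\ge-1$, the adjoint of $L(k)$ on $S_m$ is
$$p\mapsto\sum_{i=1}^m\frac{\partial}{\partial z_i}\big(z_i^{k+1}p\big).$$
This preserves $P_m$, because the vector field
$\sum_iz_i^{k+1}\partial/\partial z_i$ preserves every $\mathfrak a_J$. So $I$
is a $\mathfrak p$-submodule of $S$. The $\mathfrak g$-module $V$ induced from
$A=S/I$ is therefore a quotient vertex operator algebra of $U$, and it contains
$A$.

Let $V_n$ be the span of the vectors $L(-k_1)\cdots L(-k_j)a$ with $j\le n$,
$k_i\ge2$ and $a\in A$. We have $b(k)V_n\subset V_n$ and
$L(k)V_n\subset V_{n+1}$, so the iterate formula shows that $\{V_n\}$ is a
filtration. By the defining commutators and the PBW theorem, $\gr V$ is the
tensor product of $A$ with the free commutative differential algebra on
$\omega$. The first factor is nondegenerate by Proposition \ref{pA}, and the
second by \cite[Proposition 3.18]{Li3}. A tensor product of nondegenerate vertex
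algebras is nondegenerate \cite[Lemma 3.1]{Li3}. So $\gr V$ is nondegenerate,
and hence so is $V$ \cite[Proposition 3.14]{Li3}.
\end{proof}

\end{document}
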